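\documentclass[12pt,a4paper]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\gb}{\mathbf g}
\newcommand{\cb}{\mathbf c}
\newcommand{\tg}{\tilde{\mathbf g}}
\newcommand{\tc}{\tilde{\mathbf c}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\sT}{\mathsf T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sstd}{\mathrm{sstd}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
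\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{Rank}

\title[Straightening flags and an application]
{Straightening Flags, Murphy Bases \\ and an Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Onn and Singla described cellular bases of the Hecke algebras of
flag spaces over a finite field in terms of embeddings of flags. We
give a short proof of their theorem which does not use Murphy's basis
theorem or any multiplication formula. The only relation needed comes
from letting one term of a flag vary between two fixed subspaces. We
then deduce their result on submodules of a free module over a local
principal ideal ring of length two, and remove its restrictions on the
type of the submodule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flags of vector spaces}
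Let $V$ be a vector space of dimension $n$ over a field $k$ with $q$
elements, and let $G=\GL(V)$. A \emph{composition} $c=(c_i)$ of $n$ is
a finite sequence of non-negative integers with sum $n$; trailing
zeros are ignored. Sorting its parts gives a partition $\bar c$, and
$\Lambda_n$ denotes the set of partitions of $n$. We write $c\le d$ if
$c_1+\dots+c_i\ge d_1+\dots+d_i$ for every $i$. A \emph{$c$-flag} is a
chain of subspaces
\[
V=x^0\supset x^1\supset x^2\supset\cdots,\qquad
\dim x^{i-1}/x^i=c_i .
\]
Let $X_c$ be the set of $c$-flags, $\cF_c=\bQ(X_c)$ its permutation
representation, and $\cH_c=\End_G(\cF_c)$ the Hecke algebra.

A semistandard tableau $T$ of shape $\nu$ and type $c$ specifies a way
of embedding a $\nu$-flag in a $c$-flag, and hence an intertwining
operator $\gb_T:\cF_c\to\cF_\nu$. Onn and Singla
\cite[Theorems 3.5 and 3.7, Corollary 3.8]{OS} showed that the products
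$\gb_S^*\gb_T$ form bases of the spaces $\Hom_G(\cF_\mu,\cF_\la)$ for
$\la,\mu\in\Lambda_n$, that these bases are cellular when $\la=\mu$,
and that they give the decomposition of $\cF_\la$. Their proof
identifies the products with the basis of Murphy \cite{Mu1,Mu2} and
Dipper and James \cite{DJ}, and quotes the basis theorem from
\cite[Chapter 4]{Ma}.

The same basis is known as the codeterminant basis of the $q$-Schur
algebra. It was introduced for $q=1$ by J.~A.~Green \cite{JAG}, and
straightening formulas for it were given by Woodcock \cite{W} and
R.~M.~Green \cite{RMG}. The shortest proof known to us is Brundan's
\cite[\S7]{Br}. Its straightening formula \cite[Lemma 7.4]{Br} is
obtained by computing products in the $q$-Schur category, whose
multiplication rule is derived from the algebra of quantum matrices.
For the symmetric group algebra see also \cite[\S6.8]{Gr}.

We keep the plan of these straightening proofs, which is to show that
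the products span and then to count them. What we simplify is the
straightening step. If two flags $z,x$ are not in semistandard position,
then some term $z^i$ lies between subspaces $P\subset Q$ such that
$Q/P$ is larger than $z^{i-1}/z^i$, and such that moving $z^i$ between
$P$ and $Q$ cannot lower the dimension of its intersection with any
term of $x$. This observation (Lemma~\ref{straighten}) is a geometric
form of the Garnir relation, and no structure constant has to be
computed in order to use it. Besides linear algebra and complete
reducibility, the proof needs only the Robinson--Schensted--Knuth
count.

\subsection{Flags of $\fo$-modules}
Let $\fo$ be a discrete valuation ring with uniformizer $\pi$ and
residue field $k$, and put $\fo_2=\fo/\pi^2\fo$. The group
$\GL_n(\fo_2)$ permutes the submodules of $\fo_2^n$ which are isomorphic
to $\fo_2^a\oplus k^b$. The case $b=0$ was treated, at every level, by
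Bader and Onn \cite{BO1,BO2}. Assuming $n\ge 2(a+b)$ and $b\ge a$, Onn
and Singla found a cellular basis of the Hecke algebra and decomposed
the permutation representation
\cite[Proposition 4.4, Theorem 4.5, Corollary 4.6]{OS}.

We use their idea of passing to flags of $\pi$-torsion points. A single
counting formula (Lemma~\ref{formula}) then expresses the products over
$\fo_2$ through the products over $k$. This proves their results for
all $a$, $b$ and $n\ge a+b$ (Theorem~\ref{module} and
Corollary~\ref{grass}).

\section{Preliminaries}

\subsection{Orbits and intertwining operators}
Let a finite group $G$ act on finite sets $X$ and $Y$, and write $[x,y]$
for the orbit of $(x,y)\in X\times Y$. The operators
\[
(\gb_\Omega\varphi)(x)=\sum_{y:\,[x,y]=\Omega}\varphi(y),
\]
one for each orbit $\Omega$, are a basis of $\Hom_G(\bQ(Y),\bQ(X))$. We
denote by $f[\Omega]$ the coefficient of $\gb_\Omega$ in $f$, and by
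$f^*$ the transpose of $f$. The coefficient of
$\gb_\Omega\gb_{\Omega'}$ at $[x,y]$ is the number of $z$ with
$[x,z]=\Omega$ and $[z,y]=\Omega'$. On the Grothendieck group of
rational representations of $G$ we use the positive definite form
$\langle E,F\rangle=\dim\Hom_G(E,F)$.

Any two flags $(x,y)\in X_c\times X_d$ have a common adapted basis.
That is, there is a decomposition
\begin{equation}\label{split}
V=\bigoplus_{u,v\ge1}V_{uv},\qquad
x^i=\bigoplus_{u>i,\ v\ge 1}V_{uv},\qquad
y^j=\bigoplus_{u\ge1,\ v>j}V_{uv}.
\end{equation}
The \emph{intersection matrix} $A=(a_{uv})=(\dim V_{uv})$ and the
numbers $\dim(x^i\cap y^j)$ determine each other. The orbits of
$\GL(V)$ on $X_c\times X_d$ are thus identified with the set $\cM_{cd}$
of non-negative integer matrices with row sums $c$ and column sums $d$.

\subsection{Tableaux and the RSK correspondence}
For $\nu\in\Lambda_n$ we read $A\in\cM_{\nu d}$ as the tableau of shape
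$\nu$ with weakly increasing rows which has $a_{ij}$ entries $j$ in row
$i$. It is \emph{semistandard}, that is, its columns increase strictly,
precisely when
\begin{equation}\label{sstd}
\sum_{v\le j}a_{i+1,v}\le\sum_{v<j}a_{iv}
\qquad\text{for all } i,j\ge1 .
\end{equation}
Let $\sstd(\nu,d)$ be the set of such matrices and $K_{\nu d}$ its
cardinality. The RSK correspondence \cite{Kn} gives
\begin{equation}\label{RSK}
|\cM_{cd}|=\sum_{\nu\in\Lambda_n}K_{\nu c}K_{\nu d}
\end{equation}
for all compositions $c,d$ of $n$.

Semistandard matrices are upper triangular. A pair of flags $(z,x)$
has an upper triangular matrix if and only if $z^i\subset x^i$ for all
$i$. In that case the type of $z$ is $\le$ the type of $x$, and equality
forces $z=x$. The pairs with a semistandard matrix are the
\emph{permissible embeddings} of \cite{OS}. To name the indexing posets
we shall also use the familiar facts that $K_{\nu c}=K_{\nu\bar c}$, and
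that this number is non-zero exactly when $\nu\le\bar c$.

\subsection{Cellular algebras}\label{formal}
Let $(\cP,\le)$ be a finite poset. Suppose that an algebra $\cH$ has a
basis $\{\cb_{ST}\}$, where $S,T\in\cT(\eta)$ and $\eta\in\cP$; we call
$\eta$ the \emph{shape} of $\cb_{ST}$. The basis is \emph{cellular}
\cite{GL} if $\cb_{ST}\mapsto\cb_{TS}$ defines an anti-automorphism and,
for every $h\in\cH$,
\begin{equation}\label{cell}
h\,\cb_{ST}\in\sum_{U\in\cT(\eta)}\alpha_U\cb_{UT}
+\mathrm{Span}\{\text{basis elements of shape}<\eta\},
\end{equation}
with scalars $\alpha_U$ independent of $T$. A cellular basis stays
cellular when the order is refined.

The next two statements are formal and will serve both over $k$ and over
$\fo_2$. Their mechanism is well known; compare \cite{EL} and
\cite[Proposition 3.6]{OS}. Let $F_c$ $(c\in I)$ be permutation
representations of a finite group $G$, and let $\cP\subset I$ be finite.
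For $\eta\in\cP$ and $c\in I$, suppose we are given finitely many
$G$-maps $\gb_T:F_c\to F_\eta$, indexed by $T\in\cT(\eta,c)$. The
\emph{standard products} of shape $\eta$ are
\[
\cb_{ST}=\gb_S^*\gb_T:F_d\to F_c,\qquad
S\in\cT(\eta,c),\quad T\in\cT(\eta,d).
\]
Given a partial order $\prec$ on $\cP$, write $f\equiv_\eta f'$ if
$f-f'$ is a sum of $G$-maps, each of which factors through some
$F_\zeta$ with $\zeta\prec\eta$. This relation is preserved by
transposition and by composition with $G$-maps.

\begin{lem}\label{factor}
Assume that, for all $\eta$ and $c$, every $G$-map $F_c\to F_\eta$ is
$\equiv_\eta$ to a linear combination of the $\gb_T$,
$T\in\cT(\eta,c)$. Then every $G$-map $F_d\to F_c$ which factors through
$F_\eta$ is a linear combination of standard products of shapes
$\preceq\eta$.
\end{lem}

\begin{proof}
Write the map as $f_1^*f_2$, where $f_1$ and $f_2$ take values in
$F_\eta$. By assumption it is $\equiv_\eta$ to a combination of standard
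products of shape $\eta$. Apply induction on $\eta$ to the difference.
\end{proof}

\begin{prop}\label{cellular}
Let $\le$ be a partial order on $\cP$, and assume that
\begin{itemize}
\item[(B)] the standard products are a basis of $\Hom_G(F_d,F_c)$ for all
$c,d\in I$;
\item[(T)] for $\eta,\xi\in\cP$, the set $\cT(\eta,\xi)$ is empty unless
$\eta\le\xi$, and $\cT(\xi,\xi)$ has one element, whose operator is the
identity.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] The standard products are a cellular basis of each
$\End_G(F_c)$.
\item[(b)] There are inequivalent absolutely irreducible representations
$U_\eta$ $(\eta\in\cP)$ such that
$F_c\simeq\bigoplus_\eta U_\eta^{|\cT(\eta,c)|}$ for every $c$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By (B) and (T), the space $\Hom_G(F_c,F_\eta)$ is spanned by the
$\gb_T$ and by products of shapes $<\eta$. So Lemma~\ref{factor} applies
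to the order $<$. Given $h\in\End_G(F_c)$, write
$\gb_Sh^*\equiv_\eta\sum_U\alpha_U\gb_U$. Then
$h\,\cb_{ST}\equiv_\eta\sum_U\alpha_U\cb_{UT}$, and the lemma turns this
into \eqref{cell}. The anti-automorphism is transposition.

(b) This is the classical orthogonality argument. Put
$m_{\eta c}=|\cT(\eta,c)|$. The matrix $(m_{\eta\xi})_{\eta,\xi\in\cP}$
is unitriangular, so the equations $F_\xi=\sum_\eta m_{\eta\xi}U_\eta$
define virtual representations $U_\eta$. By (B),
$\langle F_c,F_d\rangle=\sum_\eta m_{\eta c}m_{\eta d}$. Inverting the
matrix once gives $\langle U_\eta,F_d\rangle=m_{\eta d}$, and inverting
it again shows that the $U_\eta$ are orthonormal. Since
$\langle U_\eta,F_\eta\rangle>0$, each $U_\eta$ is an actual irreducible
representation, with endomorphism ring $\bQ$. Finally,
$F_c-\sum_\eta m_{\eta c}U_\eta$ has norm zero.
\end{proof}

\section{A direct construction of Murphy-Dipper-James bases}

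In this section $G=\GL(V)$. We apply \S\ref{formal} to the
representations $\cF_c$, with $\cP=\Lambda_n$ and
$\cT(\nu,c)=\sstd(\nu,c)$, where $\gb_T$ is the operator of the orbit $T$.

\subsection{Straightening}
For partitions, let $\rho\prec\nu$ mean that $\rho$ is
lexicographically larger than $\nu$. The \emph{height} of an orbit
$A=[z,x]$ is $\hgt(A)=\sum_{i,j\ge0}\dim(z^i\cap x^j)$.

\begin{lem}\label{sort}
For every composition $c$ one has $\cF_c\simeq\cF_{\bar c}$.
\end{lem}

\begin{proof}
The number $\langle\cF_c,\cF_d\rangle=|\cM_{cd}|$ depends only on
$\bar c$ and $\bar d$. Hence $\cF_c-\cF_{\bar c}$ has norm zero.
\end{proof}

\begin{lem}\label{straighten}
Let $\nu\in\Lambda_n$ and suppose that $A\in\cM_{\nu d}$ is not
semistandard. Then $\gb_A$ is $\equiv_\nu$ to a linear combination of
operators $\gb_B$ with $\hgt(B)>\hgt(A)$.
\end{lem}

\begin{proof}
Let $A=[z,x]$, choose $i,j$ for which \eqref{sstd} fails, and put
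\[
P=z^{i+1}+(z^i\cap x^j),\qquad Q=z^i+(z^{i-1}\cap x^{j-1}).
\]
Then $z^{i-1}\supset Q\supset z^i\supset P\supset z^{i+1}$, and by
\eqref{split}
\[
\dim Q/P=\sum_{v\ge j}a_{iv}+\sum_{v\le j}a_{i+1,v}
>\sum_v a_{iv}=\nu_i .
\]
Let $w$ be the flag obtained from $z$ by replacing $z^i$ with the two
terms $Q\supset P$. Its type $\rho$ has the parts
$\nu_1,\dots,\nu_{i-1}$ and a further part exceeding $\nu_i$, so
$\bar\rho\prec\nu$. The operator
\[
f=\gb_{[z,w]}\,\gb_{[w,x]}
\]
factors through $\cF_\rho\simeq\cF_{\bar\rho}$. Thus $f\equiv_\nu0$,
and clearly $f[A]>0$.

Suppose $f[B]\ne0$. Moving a pair in the orbit $[w,x]$ to $(w,x)$
itself, we may write $B=[y,x]$ with $[y,w]=[z,w]$. So $y$ agrees with
$z$ except in the $i$-th term, and $P\subset y^i\subset Q$. From the
definitions of $P$ and $Q$,
\[
y^i\cap x^m\supset z^i\cap x^m\quad(m\ge j),\qquad
y^i+x^m\subset z^i+x^m\quad(m<j).
\]
As $\dim y^i=\dim z^i$, in both cases
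$\dim(y^i\cap x^m)\ge\dim(z^i\cap x^m)$. Therefore $B=A$ or
$\hgt(B)>\hgt(A)$. Now solve $f\equiv_\nu0$ for $\gb_A$.
\end{proof}

\subsection{The cellular basis}

\begin{thm}\label{field}
For all compositions $c,d$ of $n$, the operators
\[
\cb_{ST}=\gb_S^*\gb_T,\qquad
S\in\sstd(\nu,c),\quad T\in\sstd(\nu,d),\quad\nu\in\Lambda_n,
\]
are a $\bQ$-basis of $\Hom_G(\cF_d,\cF_c)$. For $c=d$ they are a cellular
basis of $\cH_c$ with respect to the poset
$\{\nu\in\Lambda_n\mid\nu\le\bar c\}$.
\end{thm}

\begin{proof}
By Lemma~\ref{straighten} and descending induction on the height, the
assumption of Lemma~\ref{factor} holds for $\prec$. Every $G$-map
$\cF_d\to\cF_c$ factors through $\cF_{\bar c}$, by Lemma~\ref{sort}.
Hence the $\cb_{ST}$ span, and by \eqref{RSK} they are a basis. This is
condition (B). Condition (T) holds for $\le$ because semistandard
matrices are upper triangular, so Proposition~\ref{cellular}(a) applies.
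\end{proof}

Proposition~\ref{cellular}(b) now yields the following decomposition,
which goes back to Steinberg \cite{St}.

\begin{cor}
There are inequivalent irreducible representations $\cU_\nu$
$(\nu\in\Lambda_n)$ of $\GL_n(k)$ such that
$\cF_c\simeq\bigoplus_{\nu\le\bar c}\cU_\nu^{K_{\nu c}}$ and
$\dim\Hom_G(\cU_\nu,\cF_c)=K_{\nu c}$ for every $c$. In particular,
$\cU_\nu$ occurs exactly once in $\cF_\nu$.
\end{cor}

\begin{remark}
In Lemma~\ref{straighten} one has $f[A]=1$. Indeed, let $w'$ be a flag
counted by this coefficient at $(z,x)$, with terms $Q'\supset P'$ in
place of $Q\supset P$. Since $[w',x]=[w,x]$, comparing dimensions gives
$P'\cap x^j=z^i\cap x^j$ and $Q'\cap x^{j-1}=z^{i-1}\cap x^{j-1}$, whence
$w'=w$. So the proof of Theorem~\ref{field} uses $\bQ$ only in
Lemma~\ref{sort}. That lemma holds over every commutative ring in which
$q$ is invertible, since over such a ring Harish-Chandra induction does
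not depend on the choice of parabolic subgroup \cite{HL}. The theorem
therefore holds over these rings too.
\end{remark}

\subsection{Comparison with the MDJ bases}
Although it is not needed in the proofs, we check that the basis above is
that of Murphy, Dipper and James. Permutations act on the right. For
$\omega\in S_n$, let $\sT_\omega\in\cH_{(1^n)}$ be the operator of the
permutation matrix with ones in the positions $(i,i\omega)$. These
operators form the usual basis of the Iwahori--Hecke algebra \cite{Iw}.
Put $m_\nu=\sum_{\omega\in S_\nu}\sT_\omega$. For a row standard
$\nu$-tableau $\theta$, let $d(\theta)$ carry the tableau filled with
$1,\dots,n$ row by row to $\theta$. The $d(\theta)$ are the shortest
representatives of the cosets $S_\nu\omega$ \cite[Chapter 3]{Ma}.

For $T\in\sstd(\nu,\mu)$ let $R_T=\sum_\theta\sT_{d(\theta)}$, summed over
the row standard $\theta$ which become $T$ when the first $\mu_1$ integers
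are replaced by $1$, the next $\mu_2$ by $2$, and so on. All such
$\theta$ are standard, so the MDJ basis elements are
$m_{ST}=R_S^*m_\nu R_T$. Let $p_\la:\cF_\la\to\cF_{(1^n)}$ be the
injection given by pulling back functions to complete flags.

\begin{prop}
For $S\in\sstd(\nu,\la)$ and $T\in\sstd(\nu,\mu)$ one has
$m_{ST}=p_\la\cb_{ST}\,p_\mu^*$.
\end{prop}

\begin{proof}
Both $m_\nu R_T$ and $p_\nu\gb_Tp_\mu^*$ equal the sum of those
$\sT_\omega$ whose matrix, cut into blocks according to $\nu$ and $\mu$,
has block sums $T$. Likewise $m_\nu=p_\nu p_\nu^*$. Cancelling $p_\nu$
gives $p_\nu^*R_T=\gb_Tp_\mu^*$, and so
$m_{ST}=(p_\nu^*R_S)^*(p_\nu^*R_T)=p_\la\gb_S^*\gb_Tp_\mu^*$.
\end{proof}

\section{The Module Case}

From now on $M=\fo_2^n$, $G=\GL_n(\fo_2)$ and $V=\pi M\simeq k^n$. For a
submodule $x\subset M$ let $x[\pi]=x\cap V$. Fix an integer
$l>\max(n,3)$, and consider compositions with $l$ parts, zeros allowed.
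A \emph{module flag} of type $c$ is a submodule $x\subset M$ together with
a $c$-flag $x_\pi=(x^i)$ in $V$ such that
\[
x^1=x[\pi],\qquad x^{l-1}=\pi x .
\]
Let $Y_c$ be the set of module flags of type $c$, and let
$\cE_c=\bQ(Y_c)$. Put $e=(1,0,\dots,0,1)$, and let $D$ be the diagonal
matrix with diagonal $e$. Sets of matrices with a negative prescribed row
or column sum are empty.

\subsection{Orbits of pairs}
To $(x,y)\in Y_c\times Y_d$ we attach the intersection matrix $A$ of
$(x_\pi,y_\pi)$ and the number
\[
r=\dim(\pi x\cap\pi y)-\dim\pi(x\cap y)=a_{ll}-\dim\pi(x\cap y).
\]

\begin{lem}\label{orbits}
These invariants identify the $G$-orbits on $Y_c\times Y_d$ with the pairs
$(A,r)$ such that $A\in\cM_{cd}$ and $0\le r\le\min(a_{11},a_{ll})$.
\end{lem}

\begin{proof}
Split $V$ as in \eqref{split}, so that $\pi x\cap\pi y=V_{ll}$ and
$V=V_{11}\oplus(x^1+y^1)$. For $v\in V_{ll}$ choose $u\in x$ and
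$u'\in y$ with $\pi u=\pi u'=v$. Then $u-u'\in V$, and we are free to
change $u$ by an element of $x^1$ and $u'$ by an element of $y^1$. So we
can arrange that $u-u'\in V_{11}$, and this vector $\delta(v)$ depends
only on $v$. The map $\delta:V_{ll}\to V_{11}$ is linear with kernel
$\pi(x\cap y)$. Its rank is therefore $r$, which gives the bound on $r$.

Choose bases of the $V_{ij}$ such that $\delta$ sends the first $r$ basis
vectors of $V_{ll}$ to the first $r$ basis vectors of $V_{11}$ and kills
the others. Extend $\delta$ by zero on the remaining $V_{ij}$. For each
basis vector $v$ choose $\tilde v\in M$ with $\pi\tilde v=v$, in such a
way that $\tilde v\in x$ if $v\in x^{l-1}$, and
$\tilde v-\delta(v)\in y$ if $v\in y^{l-1}$. The $\tilde v$ are a basis of
$M$, and
\[
x=x^1+\sum_{v\in x^{l-1}}\fo\,\tilde v,\qquad
y=y^1+\sum_{v\in y^{l-1}}\fo\,(\tilde v-\delta(v)),
\]
where $v$ runs over basis vectors. In this basis the pair depends only on
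$(A,r)$. Conversely, these formulas define a pair with any prescribed
$(A,r)$ in the stated range.
\end{proof}

Sending $(A,r)$ to $A-rD$, we obtain from the lemma and \eqref{RSK}
\begin{equation}\label{RSK2}
\dim\Hom_G(\cE_d,\cE_c)=\sum_{s\ge0}|\cM_{c-se,\,d-se}|
=\sum_{s\ge0}\ \sum_{\nu\in\Lambda_{n-2s}}K_{\nu,c-se}K_{\nu,d-se}.
\end{equation}

\subsection{Parameterizing set and permissible embeddings}
Let $\cP$ be the set of compositions
\[
\eta=\nu+se,\qquad 0\le 2s\le n,\quad\nu\in\Lambda_{n-2s},
\]
ordered by $\le$. Since $\nu_l=0$, we have $s=\eta_l$. Put
$\cT(\eta,c)=\sstd(\nu,c-se)$. For $T\in\cT(\eta,c)$ let
$\tg_T:\cE_c\to\cE_\eta$ be the operator of the orbit $(T+sD,0)$, and
write $\tc_{ST}=\tg_S^*\tg_T$.

If $(z_\pi,x_\pi)$ has the upper triangular matrix $T+sD$, then
$z^i\subset x^i$ for all $i$. The condition $r=0$ then reads
$\pi(z\cap x)=\pi z$, and since $z[\pi]\subset x$ this means
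$z\subset x$. So the orbit $(T+sD,0)$ consists of the pairs $(z,x)$ such
that $z\subset x$ and $[z_\pi,x_\pi]=T+sD$. In particular, condition (T)
of Proposition~\ref{cellular} holds.

The number of $s$-dimensional subspaces of $k^m$ is
\begin{equation}\label{gauss}
\qbinom{m}{s}=\prod_{i=0}^{s-1}\frac{q^m-q^i}{q^s-q^i}.
\end{equation}
In the next lemma $\cb_{ST}$ is the operator of Theorem~\ref{field} for
a vector space of dimension $n-2s$, and we put
$\gamma(A)=\sum_{i,j>1}a_{ij}$.

\begin{lem}\label{formula}
Let $\eta=\nu+se$, $S\in\cT(\eta,c)$ and $T\in\cT(\eta,d)$. For every
orbit $(A,r)$ on $Y_c\times Y_d$ with $\min(a_{11},a_{ll})\ge s$,
\[
\tc_{ST}[A,r]=\qbinom{a_{ll}-r}{s}\;\cb_{ST}[A-sD]\;
q^{s(\gamma(A)-n+\eta_1)} .
\]
\end{lem}

\begin{proof}
Let $(x,y)$ lie in the orbit. We must count the $z\in Y_\eta$ with
$z\subset x\cap y$, $[z_\pi,x_\pi]=S+sD$ and $[z_\pi,y_\pi]=T+sD$. We choose
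in turn $\pi z$, $z_\pi$ and $z$.

The space $W=\pi z$ is an $s$-dimensional subspace of $\pi(x\cap y)$.
This gives the first factor.

As $x^1+y^1$ has codimension $a_{11}\ge s$ in $V$, we can fix a subspace
$V'\supset x^1+y^1$ of codimension $s$. The terms of index $1,\dots,l-1$
of $x_\pi$, $y_\pi$ and $z_\pi$ all lie between $W$ and $V'$. Passing to
$V'/W$ subtracts $sD$ from each of the three intersection matrices.
Conversely, every $\nu$-flag in $V'/W$ comes from a unique $\eta$-flag
with $z^{l-1}=W$, because $\nu_l=0$. Hence there are $\cb_{ST}[A-sD]$
choices for $z_\pi$.

Finally, let $L=\{u\in x\cap y\mid\pi u\in W\}$. Since $W\subset z^1$, the
quotient $L/z^1$ is a $k$-vector space. The submodules
$z\subset x\cap y$ with $z[\pi]=z^1$ and $\pi z=W$ correspond to the
complements in $L/z^1$ of the subspace $(x^1\cap y^1)/z^1$. This subspace
has codimension $s$ and dimension $\gamma(A)-(n-\eta_1)$, which gives the
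last factor.
\end{proof}

\subsection{Cellular bases over $\fo_2$}

\begin{thm}\label{module}
For all types $c,d$, the operators $\tc_{ST}$, where $S\in\cT(\eta,c)$,
$T\in\cT(\eta,d)$ and $\eta\in\cP$, are a $\bQ$-basis of
$\Hom_G(\cE_d,\cE_c)$. For $c=d$ this basis is cellular with respect to
$\le$. There are inequivalent irreducible representations $\cV_\eta$
$(\eta\in\cP)$ of $G$ such that
$\cE_c\simeq\bigoplus_\eta\cV_\eta^{|\cT(\eta,c)|}$ for every $c$.
\end{thm}

\begin{proof}
By \eqref{RSK2} and Proposition~\ref{cellular}, it is enough to prove
linear independence. Suppose that $\sum\beta_{ST}\tc_{ST}=0$ is a
non-trivial relation, and let $s$ be the largest value of $\eta_l$ among
the shapes which occur in it. Take $B\in\cM_{c-se,\,d-se}$, put $A=B+sD$,
and evaluate the relation at the orbits $(A,r)$ for $r=0,\dots,s$.

Lemma~\ref{formula} applies to every term. By \eqref{gauss}, the factor
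$\qbinom{a_{ll}-r}{t}$ is a polynomial of degree exactly $t$ in $q^{-r}$.
So the relation gives a polynomial of degree at most $s$ with $s+1$ roots.
Its coefficient in degree $s$ must vanish, that is,
\[
\sum_{\eta:\ \eta_l=s}\ \sum_{S,T}\beta_{ST}\,q^{s\eta_1}\,\cb_{ST}[B]=0 .
\]
Since $B$ is arbitrary, this contradicts Theorem~\ref{field} in dimension
$n-2s$.
\end{proof}

\subsection{Grassmannians}
A pair of submodules $(x_2,x_1)$ with
$\pi x_2\subset x_1\subset x_2[\pi]$ is the same thing as a module flag
with $x=x_2$, $x^2=x_1$ and $x^3=\dots=x^{l-1}=\pi x_2$. Through
$\iota(x)=(x,\pi x)$, the submodules isomorphic to $\fo_2^a\oplus k^b$
become the module flags of type $(n-a-b,b,0,\dots,0,a)$.

\begin{cor}\label{grass}
Let $a+b\le n$. The Hecke algebra of the Grassmannian of submodules of
type $\la=(2^a1^b)$ in $\fo_2^n$ has the cellular basis $\{\tc_{ST}\}$.
The permutation representation of this Grassmannian is
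\[
\bigoplus_{s=0}^{\min(a,\,n-a-b)}\ \bigoplus_{\nu\in\Lambda_{n-2s}}
\cV_{\nu+se}^{\,K_{\nu,(n-a-b-s,\,b,\,a-s)}} .
\]
In particular, the multiplicities do not depend on $\fo$ or $k$.
\end{cor}

It remains to check that, when $n\ge2(a+b)$ and $b\ge a$, the poset and
the basis are those of \cite[\S4]{OS}. As in \cite[\S4.2]{OS}, the pairs
considered satisfy $\pi z_2\subset z_1\subset z_2[\pi]$.

Under these assumptions $(n-a-b-s,b,a-s)$ is a partition for
$0\le s\le a$. The shapes which occur are therefore given by
$\nu=(\nu_1,\nu_2,\nu_3)$ with
\[
s+\nu_3\le a,\qquad s+\nu_2+\nu_3\le a+b,\qquad\nu_3\le\nu_2;
\]
the inequality $\nu_2\le\nu_1$ follows from these. Such a shape is the
type of the pairs $(z_2,z_1)$ with
$z_2\simeq\fo_2^s\oplus k^{\nu_2+\nu_3}$ and $\dim z_1=s+\nu_3$. The first
two inequalities say that $(z_2,z_1)$ embeds in $\iota(x)$ for $x$ of type
$\la$, and the third says that $\rk z_1\le\rk z_2/z_1$. This is the set
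$\cP_{\iota(\la)}$ of \cite{OS}. On it, $\le$ compares the dimensions of
$z_2[\pi]$, $z_1$ and $\pi z_2$. So $\le$ is the order by embedding, of
which the order $\mathcal R$ used there is a refinement.

Let $z\subset x$ be module flags with types in $\cP_{\iota(\la)}$. In
\cite{OS} the inclusion is called permissible if the matrix $T'$ of
$(z_\pi/\pi z,\,x_\pi/\pi z)$ is semistandard. Our condition is that $T'$
arise from a semistandard tableau $T$ by inserting $s$ ones in the first
row. Our condition clearly implies theirs. Conversely, a semistandard
$T'$ has $n-\rk x\ge a+b\ge s+\nu_2$ ones, all in its first row. After $s$
of them are deleted, the remaining ones still cover the second row, so
the tableau stays semistandard. The two notions agree, and
Theorem~\ref{module} contains
\cite[Proposition 4.4, Theorem 4.5, Corollary 4.6]{OS}.

\end{document}
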